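\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\dK}{\mathbf d_{\mathrm{Kol}}}
\newcommand{\dW}{\mathbf d_{\mathrm{Was}}}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
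\newcommand{\st}{\mathsf t}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\title{The Berry--Esseen theorem for weighted and local statistics\\ of exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that dense exponential random graph models obey the Berry--Esseen theorem in its classical form. For arbitrary real weights $u_e$, the standardized sum $\sum_e u_eX_e$ of edge indicators is within $C\|u\|_3^3/\|u\|_2^3$ of a Gaussian in the Kolmogorov and Wasserstein distances. The bound extends to a class of nonlinear statistics that includes weighted and rooted subgraph counts. It holds in every stable homogeneous well: the coefficients may have either sign, phases may coexist, and the well may be only metastable. Two choices of weights improve Winstein's rates $n^{-1/2+\eps}$ for the edge count and $n^{-1/4+\eps}$ for a vertex degree to the exact orders $n^{-1}$ and $n^{-1/2}$.

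For ferromagnetic models we also treat all parameters at once, critical ones included. With the same Kolmogorov error, every weighted edge count is distributed as a multiple of the edge density plus a conditionally Gaussian term. It follows that a degree is asymptotically Gaussian at some critical points and not at others.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An \emph{exponential random graph model} (ERGM) reweights the uniform distribution on $n$-vertex graphs by the exponential of a linear combination of subgraph counts. If the edges were independent, the Berry--Esseen theorem would bound the error in the normal approximation of a weighted edge count by a constant times the \emph{Lyapunov ratio}
\[
 \cL(u)=\|u\|_3^3\big/\|u\|_2^3
\]
of the weights. Winstein \cite{W} proved quantitative central limit theorems (CLTs) in ferromagnetic ERGMs for two weight vectors: the one counting all edges and the one counting the edges at a vertex. His errors are $n^{-1/2+\eps}$ and $n^{-1/4+\eps}$, while the Lyapunov ratios have orders $n^{-1}$ and $n^{-1/2}$. This article makes three contributions.
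\begin{enumerate}
\item We prove the Lyapunov bound for \emph{all} weights, and for nonlinear statistics as well. In particular we obtain the rate $n^{-1/2}$ for degrees and local subgraph counts in both distances.
\item We do so in every homogeneous well satisfying explicit one-dimensional stability conditions, with no restriction on the signs of the coefficients.
\item We prove a version that holds at every ferromagnetic parameter, and use it to describe degrees at criticality.
\end{enumerate}

\subsection{Problem setup and related works}

\subsubsection{The Hamiltonian}

A graph on $[n]$ is a vector $x\in\{0,1\}^N$ indexed by the $N=\binom n2$ pairs $e\subset[n]$. Its edge count is $\sE(x)$. For a fixed simple graph $G$, always without isolated vertices, we write $\sv$ and $\se$ for the numbers of vertices and edges, and $\sd_\rho$ for the degree of a vertex $\rho$. Let $\sN_G(x)$ count the homomorphisms from $G$ to $x$, and put $\st(G,x)=n^{-\sv}\sN_G(x)$.

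Fix a single edge $G_0$, graphs $G_1,\dots,G_m$ with at least two edges each, and $\beta\in\R^{m+1}$. The ERGM gives $x$ probability proportional to $e^{H(x)}$, where
\begin{equation}\label{eq:model}
 H(x)=n^2\sum_{j=0}^m\beta_{j,n}\,\st(G_j,x),\qquad \beta_{j,n}=\beta_j+O(1/n).
\end{equation}
The model of \cite{W} has $\beta_{j,n}=\beta_j$. The $O(1/n)$ corrections let us include models defined by injective counts, since an injective count of $G$ equals $\sN_G$ plus a fixed combination of homomorphism counts of graphs with fewer vertices. The model is \emph{ferromagnetic} if $\beta_j\ge0$ for $j\ge1$.

\subsubsection{Macroscopic behavior}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $W_x$ for the step graphon of $x$, $W_q$ for the constant $q$, and $\|\cdot\|_\square$ for the cut norm \cite{Lov}. Put
\[
 \sH(W)=\sum_j\beta_j\st(G_j,W),\qquad I(W)=\tfrac12\iint\big(W\log W+(1-W)\log(1-W)\big).
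\]
Abbreviate $\sH(W_q),I(W_q)$ to $\sH(q),I(q)$, and let $L_\beta(q)=\sH(q)-I(q)$. Chatterjee and Diaconis \cite[Theorems 3.2 and 4.1]{CD} showed that a sample is within any fixed cut distance of the maximizers of $\sH-I$ with probability $1-e^{-\Omega(n^2)}$. They also showed that in the ferromagnetic case these maximizers are the $W_p$ with $p$ in the finite set $M_\beta\subset(0,1)$ of maximizers of $L_\beta$.

Define
\begin{gather*}
 \lambda_0(q)=2q(1-q)\sH''(q),\qquad
 \lambda_1(q)=q(1-q)\sum_j\beta_jq^{\se_j-2}\sum_{\rho\in G_j}\sd_\rho(\sd_\rho-1),\\
 \ell_p(y)=\sum_j\beta_j\sum_{\rho\in G_j}p^{\se_j-\sd_\rho}y^{\sd_\rho}-2I(y).
\end{gather*}
The function $\ell_p(y)$ is the free energy of one vertex of relative degree $y$ in a background of density $p$. We have $\ell_p'(p)=2L_\beta'(p)$. Moreover $\lambda_0(p)<1$ means $L_\beta''(p)<0$, and $\lambda_1(p)<1$ means $\ell_p''(p)<0$.

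Call $p\in(0,1)$ \emph{vertex-stable} if it is the unique maximizer of $\ell_p$ on $[0,1]$ and $\lambda_1(p)<1$. Call it \emph{stable} if also $\lambda_0(p)<1$.

\begin{proposition}\label{prop:wells}
\begin{enumerate}[label=(\alph*)]
\item If $p$ is stable, there is $\eta_0>0$ such that $W_p$ is the unique maximizer of $\sH-I$ on $\{\|W-p\|_\square\le\eta_0\}$.
\item Conversely, if $W_p$ is a local maximizer in the cut norm, then $p$ maximizes $\ell_p$ and $\lambda_0(p),\lambda_1(p)\le1$.
\item In a ferromagnetic model every $p\in M_\beta$ is vertex-stable, with $\lambda_1(p)\le\frac12$. It is therefore stable whenever $L_\beta''(p)<0$.
\end{enumerate}
\end{proposition}

So, apart from cases of equality, the stable densities describe all homogeneous wells. They include all the phases considered in \cite{W}. We write $\mu_p^\eta$ for the ERGM conditioned on $\|W_x-p\|_\square<\eta$.

\subsubsection{Central limit theorems}

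Fang, Liu, Shao and Zhao \cite{FLSZ} proved the first quantitative CLT for the edge count in the subcritical (high-temperature) regime. Winstein \cite{W} improved the rate, reached the supercritical regime, and introduced the local statistics. His forest assumption at phase coexistence was removed by Mukherjee and Winstein \cite{MW}.

The closest later work is by Liu, Liu and Lu \cite{LLL}. They obtain the rate $n^{-1}$ for unweighted global subgraph counts in the ferromagnetic subcritical region, under small signed perturbations of it, and in a signed Dobrushin region. Miao and Zhao \cite{MZ} remark that the edge count has this rate at any unique nondegenerate ferromagnetic maximizer. The critical edge count is studied in \cite{MX,MZ,LSSX}. For degrees and local subgraph counts we know of no improvement on \cite{W}. Limit theorems for other weights include \cite{GN}, for sparse sets of edges, and \cite{Deb}, for conditionally centered sums.

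\subsection{Statement of results}

Throughout, $Z\sim\cN(0,1)$, and $\dd$ is either the Kolmogorov distance $\dK$ or the $1$-Wasserstein distance $\dW$. All statements are for sufficiently large $n$. Constants may depend on the model, the well and a fixed graph $G$, but never on $n$ or on the weights.

Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections of $\R^N$ onto the constants, onto the vectors $(y_i+y_j)_{ij}$ with $\sum_iy_i=0$, and onto the orthogonal complement of both. With $\lambda_0=\lambda_0(p)$, $\lambda_1=\lambda_1(p)$ and $\lambda_2=0$, set
\[
 \sigma(u)^2=p(1-p)\sum_{k=0}^2\frac{\|\Pi_ku\|_2^2}{1-\lambda_k}.
\]
Write $\partial_eF(x)=F(x^{+e})-F(x^{-e})$ for the effect of the edge $e$ on $F$, and $\nabla F=(\partial_eF)_e$. We say that $w\in[0,\infty)^N$ \emph{controls} $F$ if, on all graphs and for all $e\ne f$,
\begin{equation}\label{eq:control}
 |\partial_eF|\le w_e,\qquad
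 |\partial_e\partial_fF|\le w_{ef}:=n^{2-|e\cup f|}\sum_{e'\subseteq e\cup f}w_{e'} .
\end{equation}
The last sum has three or six terms. The factor $n^{2-|e\cup f|}$ reflects the loss of a factor $n$ in a subgraph count for each additional prescribed vertex.

\begin{theorem}\label{thm:main}
Let $p$ be stable and let $X\sim\mu_p^\eta$ with $0<\eta\le\eta_0$ fixed. If $w$ controls $F$ and $\Var F(X)>0$, then
\[
 \dd\left(\frac{F(X)-\E F(X)}{\sqrt{\Var F(X)}},Z\right)\le C\,\frac{\sum_ew_e^3}{(\Var F(X))^{3/2}},
 \qquad
 \big|\Var F(X)-\sigma(\E\nabla F(X))^2\big|\le\frac{C\|w\|_2^2}{n}.
\]
If $W_p$ is the only global maximizer of $\sH-I$, the same holds for the unconditioned ERGM.
\end{theorem}

The next two corollaries are in the setting of this theorem.

\subsubsection{Global results}

Mark an edge $\{\rho,\rho'\}$ of $G$. Let $\sN_G^u(x)$ count the homomorphisms from $G$ to $x$, each with weight $u_e$, where $e$ is the image of the marked edge.

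\begin{corollary}\label{cor:global}
For every nonzero $u\in\R^N$,
\[
 \dd\left(\frac{\langle u,X\rangle-\E\langle u,X\rangle}{\sigma(u)},Z\right)\le C\cL(u),\qquad
 \dd\left(\frac{\sN_G^u(X)-\E\sN_G^u(X)}{\sigma(u_G)},Z\right)\le C\cL(u),
\]
where $u_G=n^{\sv-2}p^{\se-1}\big(2\se\Pi_0+(\sd_\rho+\sd_{\rho'})\Pi_1+2\Pi_2\big)u$. If $u$ is the indicator of any set of $k\ge1$ pairs, the first distance lies between $ck^{-1/2}$ and $Ck^{-1/2}$.
\end{corollary}

For $u\equiv1$, the quantity $\sigma(u)^2=p(1-p)N/(1-\lambda_0)$ is the variance proxy of \cite[Theorem 1.1]{W}. The error in that theorem therefore has exact order $n^{-1}$.

\subsubsection{Local results}

Fix $v\in[n]$. Let $\sN_G^{\rho\to v}$ count the homomorphisms sending $\rho$ to $v$, and let $\sN_G^v$ count those whose image contains $v$. Put
\[
 \varsigma_n(q)^2=(n-1)q(1-q)/(1-\lambda_1(q)).
\]

\begin{corollary}\label{cor:local}
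With $\varsigma_n=\varsigma_n(p)$, each of
\[
 \frac{\deg_v(X)-\E\deg_v(X)}{\varsigma_n},\qquad
 \frac{\sN_G^{\rho\to v}(X)-\E\sN_G^{\rho\to v}(X)}{\sd_\rho p^{\se-1}n^{\sv-2}\varsigma_n},\qquad
 \frac{\sN_G^{v}(X)-\E\sN_G^{v}(X)}{2\se p^{\se-1}n^{\sv-2}\varsigma_n}
\]
is within $Cn^{-1/2}$ of $Z$ in both distances. For the degree, both distances are at least $cn^{-1/2}$.
\end{corollary}

This confirms the degree rate suggested by the simulations discussed in \cite{W}, and it shows that $\varsigma_n$ needs no correction. For local subgraph counts, \cite{W} gives $n^{-1/4+\eps}$ in $\dW$ and hence $n^{-1/8+\eps}$ in $\dK$.

\subsubsection{Phase coexistence and criticality}

When $\lambda_0(p)=1$, the edge density $\hat p=\sE(X)/N$ need not be Gaussian. In ferromagnetic models this is the only obstruction. Let
\[
 \sigma_\perp(u,q)^2=q(1-q)\left(\frac{\|\Pi_1u\|_2^2}{1-\lambda_1(q)}+\|\Pi_2u\|_2^2\right).
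\]
In the next theorem we replace $\lambda_1(q)$ by $\min\{\lambda_1(q),\frac34\}$ in $\sigma_\perp$ and $\varsigma_n$, so that both are defined for all $q$. This changes nothing near $M_\beta$.

\begin{theorem}\label{thm:all}
Let $X$ be an unconditioned sample from any ferromagnetic ERGM, and let $Z$ be independent of $X$. For every nonzero $u$,
\begin{gather*}
 \dK\Big(\langle u,X\rangle,\ \hat p\sum_eu_e+\sigma_\perp(u,\hat p)Z\Big)\le C\cL(u),\\
 \dK\Big(\sN_G^{\rho\to v}(X),\ n^{\sv-1}\hat p^{\se}+\sd_\rho\hat p^{\se-1}n^{\sv-2}\varsigma_n(\hat p)Z\Big)\le Cn^{-1/2}.
\end{gather*}
In particular, $\dK\big(\deg_v(X),\,n\hat p+\varsigma_n(\hat p)Z\big)\le Cn^{-1/2}$.
\end{theorem}

Mukherjee and Xu \cite{MX} found Gaussian limits in the critical two-star model for degrees centered at their \emph{empirical} mean. Winstein \cite{W} raised the possibility that degrees remain Gaussian at general critical points. With deterministic centering, the answer depends on the model.

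\begin{corollary}\label{cor:critical}
\begin{enumerate}[label=(\alph*)]
\item Consider a ferromagnetic model defined by injective counts with fixed coefficients, with $M_\beta=\{p\}$ and $L_\beta''(p)=0\ne L_\beta^{(4)}(p)$. Then $\deg_v(X)$ is within Kolmogorov distance $Cn^{-1/2}$ of a Gaussian.
\item In the critical two-star model $H=-2\sE+(n-1)^{-1}\sum_i\deg_i^2$, the variable $(\deg_v(X)-n/2)/\sqrt n$ converges in law to $\zeta/2+Z/\sqrt2$. Here $\zeta$ is independent of $Z$ and has density proportional to $e^{-t^2/2-t^4/24}$. This limit is not Gaussian.
\end{enumerate}
\end{corollary}

We do not treat nonconstant optimizers, or the borderline cases of stability in non-ferromagnetic models.

\subsection{Proof ideas}

\emph{Concentration via modified dynamics.} The main input is a Poincar\'e inequality with an exponentially small error. In ferromagnetic models such inequalities come from monotone coupling \cite{BBS,GN,BNN}, which is unavailable for signed coefficients. We instead change the Glauber update probabilities on a set of exponentially small probability, so that their Jacobian satisfies a spectral bound everywhere. A discrete Bochner computation, in the spirit of \cite{BE,BCDP}, then makes gradients decay. Auxiliary contracting kernels are also used in \cite{MZ}, for the edges at a single vertex.

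\emph{H\'ajek projections.} As in \cite{SS,FLSZ,W}, we approximate a statistic by a simpler one. Ours is a weighted sum of conditionally centered edge variables, chosen so that the remainder has zero mean gradient. Two applications of the Poincar\'e inequality then bound the remainder.

\emph{Stein's method.} Bounding the remainder in absolute value can give only the square root of the desired error. We keep it inside the expectation and solve the Stein equation again. This device is used for global counts in \cite{LLL}, where it is credited to Fang and Liu. Here we iterate it until only cubic forms in the weights remain, and H\"older's inequality bounds these by the Lyapunov ratio. At criticality we first condition on a noisy observation of the edge density, as in the Hubbard--Stratonovich transformation. The resulting model is stable but has a negative coefficient, so the signed theory is needed even for the ferromagnetic Theorem~\ref{thm:all}.

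\subsection{Outline of the paper}

Section~\ref{sec:wells} proves Proposition~\ref{prop:wells} and describes typical graphs in a well. Section~\ref{sec:mixing} proves the Poincar\'e inequality, and Section~\ref{sec:hajek} constructs the projection. Section~\ref{sec:stein} proves the theorems and their corollaries.

\section{Homogeneous wells of the exponential random graph model}\label{sec:wells}

Fix $p$ with $L_\beta'(p)=0$, that is, $2\sH'(p)=\logit p:=\log\frac p{1-p}$. Put $\nu=p(1-p)$. For $t\in[-p,1-p]$, let $\KL(t)$ be the relative entropy of Bernoulli$(p+t)$ with respect to Bernoulli$(p)$, and let
\[
 g(t)=\sum_j\beta_j\sum_{\rho\in G_j}p^{\se_j-\sd_\rho}\big((p+t)^{\sd_\rho}-p^{\sd_\rho}-\sd_\rho p^{\sd_\rho-1}t\big).
\]
Set $s=g''(0)$ and $r=\sH''(p)-s$, so that $\lambda_1=\nu s$ and $\lambda_0=2\nu(r+s)$. Thus $s$ is the sum of $\beta_jp^{\se_j-2}$ over ordered pairs of adjacent edges of the $G_j$, and $r$ is the same sum over ordered pairs of disjoint edges. If $p$ is vertex-stable, then
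\begin{equation}\label{eq:gap}
 \KL(t)-g(t)=\ell_p(p)-\ell_p(p+t)\ge ct^2 .
\end{equation}

\subsection{Leading-order behavior}

Write $\|U\|_\op$ for the operator norm on $L^2[0,1]$ of a symmetric kernel $U$. If $|U|\le1$, then $\|U\|_\op^4\le\st(C_4,U)\le4\|U\|_\square$ by \cite[Lemma 8.12]{Lov}.

\begin{lemma}\label{lem:count}
Attach a symmetric kernel $U_\zeta$ to each edge $\zeta$ of a simple graph, and let $\st$ be the integral of their product over all vertex variables.
\begin{enumerate}[label=(\roman*)]
\item If all kernels are bounded by $1$, then $|\st|\le\|U_\zeta\|_\op$ for each $\zeta$. This remains true with additional one-variable factors bounded by $1$.
\item Let $\alpha,\gamma,\zeta$ be distinct edges with no vertex common to all three. If all kernels other than $U_\alpha,U_\gamma$ are bounded by $1$, then $|\st|\le\|U_\zeta\|_\op\|U_\alpha\|_{L^2}\|U_\gamma\|_{L^2}$.
\end{enumerate}
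\end{lemma}

\begin{proof}
Integrate first over the variables $y,z$ of $\zeta$. The factors involving them have the form $U_\zeta(y,z)A(y)B(z)$, whose integral is at most $\|U_\zeta\|_\op\|A\|_{L^2}\|B\|_{L^2}$ in absolute value. This gives (i). In (ii), neither $A$ nor $B$ contains both $U_\alpha$ and $U_\gamma$. Hence the inner integral is at most $\|U_\zeta\|_\op$ times the $L^2(dy\,dz)$ norms of these two factors. Apply Cauchy--Schwarz in the remaining variables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wells}]
(a) Let $U=W-p$, $d(y)=\int U(y,z)\,dz$ and $\bar d=\int d$. Norms $\|\cdot\|$ in this proof are $L^2$ norms. Note that $|\bar d|\le\|d\|\le\|U\|_\op$, which is small when $\eta_0$ is small.

Expand $\st(G,p+U)=\sum_{\cF}p^{\se-|\cF|}\st(\cF,U)$ over edge sets $\cF$ of $G$. A star with $k$ edges gives $\int d^k$, and two disjoint edges give $\bar d^2$. Every other nonempty $\cF$ contains three edges with no common vertex, so Lemma~\ref{lem:count}(ii) applies to it. The linear terms of $\sH$ and $I$ cancel, and therefore
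\[
 (\sH-I)(W)-L_\beta(p)=-\Delta+O(\|U\|_\op\|U\|^2),\qquad
 \Delta=\tfrac12\iint\KL(U)-\int g(d)-\tfrac r2\bar d^2 .
\]
It suffices to show $\Delta\ge c\|U\|^2$. Pinsker's inequality gives $\Delta\ge\|U\|^2-C\|d\|^2$, so it is enough to show $\Delta\ge c\|d\|^2$.

Let $\Lambda$ be the logarithmic moment generating function of a centered Bernoulli$(p)$ variable, so that $\KL(t)=\sup_\theta(\theta t-\Lambda(\theta))$. Restrict the supremum to $|\theta|\le M$, and call its value $\KL_M(t)$ and its maximizer $\theta(t)$. Then $\KL_M=\KL$ near $0$, and $\KL_M\uparrow\KL$ uniformly by Dini's theorem. By \eqref{eq:gap} we can fix $M$ so that $k=\KL_M-g$ satisfies
\[
 k(t)\ge ct^2,\qquad \frac{t^2}{k(t)}=\frac{2\nu}{1-\lambda_1}+O(|t|).
\]
Also $\theta(t)=t/\nu+O(t^2)$. For bounded $a_1,a_2,a_3$, Taylor's theorem gives
\[
 \Lambda\Big(\sum a_i\Big)=\sum\Lambda(a_i)+\nu\sum_{i<j}a_ia_j+O\Big(\sum_{i<j}|a_ia_j|\sum_l|a_l|\Big).
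\]
Bound $\KL(U(y,z))$ from below using the dual variable $\theta(d(y))+\theta(d(z))-\bar d/\nu$, and integrate. Since $\int\theta(d)=\bar d/\nu+O(\|d\|^2)$, we obtain
\[
 \iint\KL(U)\ge2\int\KL_M(d)-\frac{\bar d^2}{2\nu}-O(\|d\|^3).
\]
As $2\nu r=\lambda_0-2\lambda_1$, this yields
\[
 \Delta\ge\int k(d)-\frac{1+\lambda_0-2\lambda_1}{4\nu}\,\bar d^2-O(\|d\|^3).
\]
By Cauchy--Schwarz, $\bar d^2\le\big(\frac{2\nu}{1-\lambda_1}+O(\|d\|)\big)\int k(d)$. Since $\lambda_0<1$, we have $1+\lambda_0-2\lambda_1<2(1-\lambda_1)$. Hence $\Delta\ge c\int k(d)-O(\|d\|^3)\ge c'\|d\|^2$.

(b) Constant perturbations give $\lambda_0\le1$. Changing the value of $W_p$ to $y$ between $[0,\eps]$ and its complement changes $\sH-I$ by $\eps(\ell_p(y)-\ell_p(p))+O(\eps^2)$. So $p$ maximizes $\ell_p$, which also gives $\lambda_1\le1$.

(c) Here $r\ge0$, so $\lambda_1\le\lambda_0/2\le\frac12$. The weighted AM--GM inequality gives $p^{\se-\sd}y^{\sd}\le p^\se+\frac\sd\se(y^\se-p^\se)$, with equality for $G_0$. Summing over vertices,
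\[
 \ell_p(y)-\ell_p(p)\le2\big(L_\beta(y)-L_\beta(p)\big)\le0 .
\]
Let $y\ne p$. If some $\beta_j>0$ with $j\ge1$, the first inequality is strict, because $G_j$ has a vertex with $0<\sd_\rho<\se_j$. Otherwise $L_\beta$ is strictly concave and the second inequality is strict.
\end{proof}

The large deviations principle of \cite{CV} and Varadhan's lemma show that $n^{-2}\log\sum_{W_x\in\mathcal C}e^{H(x)}$ is asymptotically at most $\sup_{\mathcal C}(\sH-I)$ for closed sets $\mathcal C$ in the cut metric, and at least this supremum for open sets. The space of graphons modulo relabeling is compact, and $\sH-I$ is upper semicontinuous. Hence, if $W_p$ is the unique maximizer on the closed ball of radius $\eta$, then
\begin{equation}\label{eq:ldp}
 \mu_p^\eta\big(\|W_x-p\|_\square>\delta\big)\le e^{-c(\delta)n^2}\qquad\text{for each }\delta>0 .
\end{equation}
Taking $\eta>1$ covers the unconditioned model with a unique maximizer.

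\subsection{Microscopic regularity}

Write $\xi=x-p\in\R^N$. We also view $\xi$ as a symmetric matrix with zero diagonal, and as the corresponding step kernel when taking $\|\xi\|_\square$ or $\|\xi\|_\op$. Put
\begin{gather*}
 d_i=\frac1n\sum_k\xi_{ik},\qquad c_{ij}=\frac1n\sum_k\xi_{ik}\xi_{jk},\\
 \cG_\delta=\cG_\delta(p)=\big\{x:\ \|\xi\|_\square,\ |d_i|,\ |c_{ij}|\le\delta\text{ for all }i\ne j\big\}.
\end{gather*}
The next lemma is a cavity argument. For ferromagnetic models, compare \cite{BNN}.

\begin{lemma}\label{lem:cavity}
If $p$ is vertex-stable and \eqref{eq:ldp} holds, then $\mu_p^\eta(\cG_\delta)\ge1-e^{-c(\delta)n}$ for each $\delta>0$.
\end{lemma}

\begin{proof}
Fix a vertex $i$ and condition on the edges not containing it. Let $\xi'$ be $\xi$ with row and column $i$ set to zero. By \eqref{eq:ldp} we may assume $\|\xi'\|_\square\le\delta'$, for any fixed $\delta'<\eta/2$. All choices of the edges at $i$ are then allowed.

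Maps sending two vertices to $i$ contribute $O(1)$ to $H$. For maps sending exactly one vertex to $i$, Lemma~\ref{lem:count}(i) lets us replace all edge variables away from $i$ by $p$. As a function of the edges at $i$, this gives
\[
 H(x)=\text{const}+\deg_i(x)\logit p+ng(d_i)+O(n\delta'^{1/4}+1).
\]
Let $\P_0$ be the law under which these edges are independent Bernoulli$(p)$. Jensen's inequality gives $\E_0e^{ng(d_i)}\ge c$. By \eqref{eq:gap} and $|g(t)|\le Ct^2$, we have $(1+\theta)g\le\KL$ for some $\theta>0$. The Chernoff bound for each value of the degree then gives $\E_0e^{(1+\theta)ng(d_i)}\le Cn$. By H\"older's inequality, any event $\mathcal A$ has conditional probability at most
\[
 Cn\,e^{Cn\delta'^{1/4}}\,\P_0(\mathcal A)^{\theta/(1+\theta)} .
\]
By Hoeffding's inequality, each of $\{|d_i|>\delta\}$ and $\{|c_{ij}|>\delta\}$ has $\P_0$-probability at most $2e^{-2\delta^2n}$. Choose $\delta'$ small and take a union bound.
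\end{proof}

From now until the end of Section~\ref{sec:cors} we use only the following.

\begin{assumption}\label{ass}
We have $L_\beta'(p)=0$ and $\lambda_0,\lambda_1<1$. The law of $X$ is the ERGM conditioned on a set that is invariant under vertex permutations and contains all graphs within one edge of $\cG_\delta$. Moreover $\P[X\notin\cG_\delta]\le e^{-c_0n}$, and $\delta\le\delta_0$.
\end{assumption}

The constant $\delta_0>0$ is chosen in Section~\ref{sec:mixing}. It depends only on the graphs $G_j$, on upper bounds for $|\beta_j|$ and $n|\beta_{j,n}-\beta_j|$, and on positive lower bounds for $p$, $1-p$, $1-\lambda_0$ and $1-\lambda_1$. All other constants depend only on these data, on $c_0$, and on the counted graph $G$. By Proposition~\ref{prop:wells}(a), \eqref{eq:ldp} and Lemma~\ref{lem:cavity}, the assumption holds in the setting of Theorem~\ref{thm:main}, with $\delta=\min\{\delta_0,\eta/2\}$.

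\subsection{Update probabilities}

Let $\phi(z)=e^z/(1+e^z)$, and define
\[
 h_e=\partial_eH,\qquad\pi_e=\phi(h_e),\qquad\nu_e=\pi_e(1-\pi_e).
\]
None of these depends on $x_e$. Except with probability $e^{-c_0n}$, the conditional law of $X_e$ given the other edges is Bernoulli$(\pi_e)$. So for every function $T$ we have the integration by parts formula
\begin{equation}\label{eq:ibp}
 \E[(X_e-\pi_e)T]=\E[\nu_e\partial_eT]+O\big(e^{-c_0n}\sup|T|\big).
\end{equation}
Here and below, functions inside expectations are evaluated at $X$.

Let $K(e,f)=1/n$ if $e$ and $f$ intersect, including when $e=f$, and let $K(e,f)=1/n^2$ otherwise. The row sums of $K$ are at most $3$. Thus a matrix with entries $O(K(e,f))$ has norm $O(1)$ on every $\ell^q$, and its rows and columns have squared $\ell^2$ norm $O(1/n)$.

At most $Cn^{\sv-k}$ maps from the vertices of $G$ to $[n]$ cover $k$ given vertices, and at most $Cn^{\sv-k-1}$ of these are non-injective. Hence $|h_e|\le C$ and $\nu_e\ge c$. Together with the chain rule, this count also gives, for $T_e\in\{h_e,\pi_e,\nu_e\}$,
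\begin{equation}\label{eq:derivs}
 |\partial_fT_e|\le CK(e,f),\qquad
 |\partial_f\partial_{f'}T_e|\le Cn^{2-|e\cup f\cup f'|},\qquad
 \partial_f\pi_e=\nu_e\partial_fh_e+O(K(e,f)^2).
\end{equation}

The matrix $(|e\cap f|)_{e,f}$ equals $2(n-1)\Pi_0+(n-2)\Pi_1$, and the all-ones matrix equals $N\Pi_0$. Therefore $\Pi_0$ and $\Pi_1$ have entries $O(K(e,f))$, and
\begin{equation}\label{eq:proj}
 |(\Pi_k\xi)_{ij}|\le C(|d_i|+|d_j|+\|\xi\|_\square)\qquad(k=0,1).
\end{equation}
Also, the matrix $A=\lambda_0\Pi_0+\lambda_1\Pi_1$ has entries
\begin{equation}\label{eq:A}
 A_{ef}=\nu\Big(\frac sn|e\cap f|+\frac{4r}{n^2}\Big)+O\big(K(e,f)/n\big).
\end{equation}

\begin{lemma}\label{lem:structure}
For every graph $x$,
\begin{gather}
 |\pi_{ij}-p|\le C\big(|d_i|+|d_j|+|c_{ij}|+\|\xi\|_\op+1/n\big),\label{eq:pi}\\
 \partial_fh_e=\frac1n\sum_{i\in e\cap f}g''(d_i)+\frac{4r}{n^2}+B_{ef},\qquad
 \|B\|_{2\to2}\le C(\|\xi\|_\op+1/n).\label{eq:hess}
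\end{gather}
\end{lemma}

\begin{proof}
Up to $O(1/n)$, the field $h_{ij}$ is a sum over the graphs $G_l$ and their oriented edges $(\rho,\rho')$. Each summand is $\beta_l$ times the average, over maps with $\rho\mapsto i$ and $\rho'\mapsto j$, of the product of $p+\xi$ over the other edges. Expand these products. The constant terms sum to $2\sH'(p)=\logit p$. A term with a factor $\xi$ on an edge avoiding $\rho$ and $\rho'$ is $O(\|\xi\|_\op)$, by Lemma~\ref{lem:count}(i). Every other term is a multiple of a nonempty product of factors $d_i,d_j,c_{ij}$. This proves \eqref{eq:pi}.

For $a,b\in\R^N$, viewed as symmetric matrices with zero diagonal,
\[
 \sum_{e,f}a_eb_f\partial_fh_e
 =\sum_l\beta_ln^{2-\sv_l}\sum_{(\alpha,\gamma)}\sum_\iota a_{\iota(\alpha)}b_{\iota(\gamma)}\prod_{\zeta\ne\alpha,\gamma}(p+\xi_{\iota(\zeta)})+O\big(\|a\|_2\|b\|_2/n\big).
\]
Here $(\alpha,\gamma)$ runs over ordered pairs of distinct edges of $G_l$, and $\iota$ over all maps of its vertices to $[n]$. The error accounts for non-injective maps and for $\beta_{l,n}-\beta_l$, which change the matrix entries by $O(K(e,f)/n)$.

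Expand the product again. A term with a factor $\xi$ on an edge avoiding $\alpha\cap\gamma$ is $O(\|\xi\|_\op\|a\|_2\|b\|_2)$, by Lemma~\ref{lem:count}(ii). If $\alpha$ and $\gamma$ are disjoint, only the term without $\xi$ remains, and these terms give $4r/n^2$. If they meet at $\rho$, the remaining terms sum to
\[
 \frac{\beta_l}n\sum_ip^{\se_l-\sd_\rho}(p+d_i)^{\sd_\rho-2}\Big(\sum_ka_{ik}\Big)\Big(\sum_kb_{ik}\Big).
\]
Summing over the $\sd_\rho(\sd_\rho-1)$ pairs at each $\rho$, and over $l$, gives the term with $g''(d_i)$.
\end{proof}

\section{Mixing and concentration}\label{sec:mixing}

\subsection{Modified dynamics}

\begin{lemma}\label{lem:surgery}
If $\delta_0$ is small enough, there are $\kappa>0$ and functions $\tilde\pi_e:\{0,1\}^N\to[c,1-c]$ that agree with $\pi_e$ on $\cG_\delta$ and have the following property. At every graph, the matrix $J_{ef}=\partial_f\tilde\pi_e$ satisfies
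\[
 \langle u,Ju\rangle\le(1-\kappa)\|u\|_2^2\quad\text{for all }u,\qquad
 \sum_eJ_{ef}^2\le C/n\quad\text{for all }f .
\]
\end{lemma}

\begin{proof}
Take a smooth odd function $\omega$ whose derivative $\chi$ has values in $[0,1]$, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$. Put $\omega_\eps(t)=\eps\omega(t/\eps)$, acting entrywise on vectors. For a small constant $\eps$, define
\begin{gather*}
 y_e=\pi_e-p-(A\xi)_e,\qquad
 \chi_{ij}=\chi(d_i/\eps)\,\chi(d_j/\eps)\,\chi(\|\xi\|_\square/\eps^4),\\
 \tilde\pi_e=p+\sum_{k=0,1}\lambda_k\big(\Pi_k\omega_\eps(\Pi_k\xi)\big)_e+\chi_e\,\omega_{\eps^5}(y_e).
\end{gather*}
Then $|\tilde\pi_e-p|\le C\eps$. By \eqref{eq:proj} and \eqref{eq:pi}, no truncation is active on $\cG_\delta$ once $\delta_0$ is small in terms of $\eps$. Hence $\tilde\pi=\pi$ there.

By Taylor's theorem, the sum over $k$ contributes $\sum_k\lambda_k\Pi_kD_k\Pi_k$ to $J$, plus a matrix of norm $O_\eps(1/n)$. Here $D_k$ is diagonal with entries in $[0,1]$. The quadratic form of the main part is at most $\max\{\lambda_0,\lambda_1,0\}\|u\|_2^2$. Its columns have squared norm $O(1/n)$, because those of $\Pi_0$ and $\Pi_1$ do.

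For the last term of $\tilde\pi_e$, note that $|\partial_f\chi_e|\le C\eps^{-4}K(e,f)$ and $|\partial_fy_e|\le CK(e,f)$. Since $|\omega_{\eps^5}|\le2\eps^5$, we get
\[
 \partial_f\big(\chi_e\omega_{\eps^5}(y_e)\big)
 =\chi_e\,\chi(y_e/\eps^5)\,\partial_fy_e+O(\eps K(e,f))+O_\eps(K(e,f)/n).
\]
All these entries are $O(K(e,f))$ for large $n$, which completes the column bound.

Suppose $\chi_e\chi(y_e/\eps^5)\ne0$ for $e=ij$. Then $|d_i|$, $|d_j|$, $\|\xi\|_\op$ and $|y_e|$ are $O(\eps)$. By \eqref{eq:proj}, so are $\pi_e-p$ and $\nu_e-\nu$. Equations \eqref{eq:derivs}, \eqref{eq:A} and \eqref{eq:hess} now give
\[
 \partial_fy_e=\nu_eB_{ef}+O\big((\eps+1/n)K(e,f)\big),\qquad\|B\|_{2\to2}\le C(\eps+1/n).
\]
Thus the last term of $\tilde\pi$ contributes a matrix of norm at most $C\eps+O_\eps(1/n)$. Choose $\eps$ small in terms of $1-\max\{\lambda_0,\lambda_1,0\}$.
\end{proof}

\subsection{A Poincar\'e inequality}

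\begin{proposition}\label{prop:poincare}
For every function $F$ on graphs,
\[
 \Var F\le C\,\E\|\nabla F\|_2^2+e^{-cn}\sup_x\|\nabla F(x)\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $P_t$ be the semigroup of the chain that flips $e$ at rate $r_e=|\tilde\pi_e-x_e|\in[c,1]$. Its generator is $\mathcal QF=\sum_e(\tilde\pi_e-x_e)\partial_eF$, and
\[
 \mathcal Q(F^2)-2F\mathcal QF=\sum_er_e(\partial_eF)^2 .
\]
The chain need not be reversible. Write $x^{\oplus f}$ for $x$ with the edge $f$ flipped. We use the product rule
\begin{equation}\label{eq:product}
 \partial_f(TT')(x)=T(x)\,\partial_fT'(x)+T'(x^{\oplus f})\,\partial_fT(x).
\end{equation}
For $u=\nabla P_tF$ it gives
\[
 \Big(\frac d{dt}-\mathcal Q\Big)u_f=-u_f+\sum_eJ_{ef}\,u_e(x^{\oplus f}),\qquad
 u_e(x^{\oplus f})=u_e(x)\pm\partial_eu_f(x).
\]
Consequently, by Lemma~\ref{lem:surgery},
\begin{align*}
 \Big(\frac d{dt}-\mathcal Q\Big)\|u\|_2^2
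 &\le-2\|u\|_2^2+2\langle u,Ju\rangle+\sum_{e,f}\Big(2|J_{ef}u_f\partial_eu_f|-r_e(\partial_eu_f)^2\Big)\\
 &\le-2\kappa\|u\|_2^2+C\sum_fu_f^2\sum_eJ_{ef}^2\ \le\ -\kappa\|u\|_2^2 .
\end{align*}
Hence $\|\nabla P_tF\|_2^2\le e^{-\kappa t}P_t\|\nabla F\|_2^2$ at every graph. Differentiating $P_{t'}[(P_{t-t'}F)^2]$ in $t'$ and integrating over $[0,t]$ then gives
\[
 P_t(F^2)-(P_tF)^2\le\kappa^{-1}P_t\|\nabla F\|_2^2 .
\]

Normalize so that $\sup\|\nabla F\|_2\le1$ and $|F|\le N$. By \eqref{eq:ibp} and the agreement of $\tilde\pi$ with $\pi$ on $\cG_\delta$, every $T$ satisfies $|\E\mathcal QT|\le CNe^{-c_0n}\sup|T|$. So $|\E P_nT-\E T|\le e^{-cn}\sup|T|$. It follows that
\[
 \Var F=\E\big[P_n(F^2)-(P_nF)^2\big]+\Var(P_nF)+O(e^{-cn}).
\]
The first term is at most $\kappa^{-1}\E\|\nabla F\|_2^2+O(e^{-cn})$. The second is at most $N^2e^{-\kappa n}$, by the gradient bound.
\end{proof}

\subsection{Consequences of concentration}

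\begin{lemma}\label{lem:means}
If $\delta_0$ is small enough, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Var\nu_e\le C/n$ and $\E\nu_e=\nu+O(1/n)$.
\item For fixed $k$ and distinct $e_1,\dots,e_k$, we have $\E\prod_iX_{e_i}=p^k+O(1/n)$.
\item The matrix $\bar J_{ef}=\E\partial_f\pi_e$ is symmetric, and $\|\bar J-A\|_{q\to q}\le C/n$ for $q=2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:derivs} and Proposition~\ref{prop:poincare}, each of $h_e,\pi_e,\nu_e$ has variance $O(1/n)$. Let $\bar p=\E X_e$, which does not depend on $e$ and equals $\E\pi_e+O(e^{-c_0n})$.

Take $T\in\{1,\nu_e\}$. In $\E[T\prod_iX_{e_i}]$, replace each $X_{e_i}$ in turn by $\pi_{e_i}$. By \eqref{eq:ibp} and \eqref{eq:derivs}, each replacement costs $O(1/n)$. Now expand each factor about its mean. Terms with one centered factor have mean zero, and terms with two or more are $O(1/n)$. Thus
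\begin{equation}\label{eq:factor}
 \E\Big[T\prod_iX_{e_i}\Big]=\bar p^{\,k}\,\E T+O(1/n).
\end{equation}
In particular $\E h_e=2\sH'(\bar p)+O(1/n)$, and Taylor's theorem gives $\bar p=\phi(2\sH'(\bar p))+O(1/n)$. The map $q\mapsto\phi(2\sH'(q))$ fixes $p$ and has derivative $\lambda_0<1$ there. Also $|\bar p-p|\le C\delta_0$. For small $\delta_0$ we conclude that $\bar p=p+O(1/n)$. This proves (ii), and another Taylor expansion proves (i).

For $e\ne f$, the polynomial $\partial_fh_e/K(e,f)$ has bounded degree, and the absolute values of its coefficients have bounded sum. Its value at the constant vector $p$ is $s+O(1/n)$ if $e,f$ are adjacent, and $4r+O(1/n)$ otherwise. By \eqref{eq:derivs}, \eqref{eq:A} and \eqref{eq:factor}, we get $\bar J_{ef}=A_{ef}+O(K(e,f)/n)$. On the diagonal, $\bar J_{ee}=0$ and $A_{ee}=O(1/n)$. Symmetry of $\bar J$ follows from permutation invariance.
\end{proof}

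The matrix $(\Id-A)^{-1}=\sum_k(1-\lambda_k)^{-1}\Pi_k$ is bounded on every $\ell^q$. Hence $(\Id-\bar J)^{-1}$ is bounded on $\ell^2$ and $\ell^3$, and differs from it by $O(1/n)$ in these norms.

\section{H\'ajek projections}\label{sec:hajek}

We first record two properties of the bounds \eqref{eq:control}. Give mass $K(e,f)$ to each triple $(e,f,e')$ with $e\ne f$ and $e'\subseteq e\cup f$. All three marginals of this measure are bounded. So Cauchy--Schwarz and H\"older give
\begin{equation}\label{eq:holder}
 \sum_{e\ne f}w_{ef}^2\le\frac{C\|w\|_2^2}n,\qquad
 \sum_{e\ne f}|b_eb_f|\,w_{ef}\le C\|b\|_3^2\|w\|_3 .
\end{equation}
Next, let $|u|$ denote the vector of absolute values of $u$. Then $(\Id+K)|u|$ controls any $F$ satisfying
\begin{equation}\label{eq:local}
 |\partial_fF|\le\sum_e|u_e|\,n^{2-|e\cup f|},\qquad
 |\partial_f\partial_{f'}F|\le\sum_e|u_e|\,n^{2-|e\cup f\cup f'|}.
\end{equation}
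Indeed, for each $e$ choose a pair $e'\subseteq f\cup f'$ containing $e\cap(f\cup f')$. Then $n^{2-|e\cup f\cup f'|}=n^{2-|f\cup f'|}\,n^{2-|e\cup e'|}$.

For $b\in\R^N$ put
\[
 S_b=\sum_eb_e(x_e-\pi_e).
\]
By \eqref{eq:derivs} and \eqref{eq:local}, $S_b$ is controlled by $C(\Id+K)|b|$. Moreover $\E\nabla S_b=(\Id-\bar J)b$.

Now let $w$ control $F$, with $\E F=0$, and define
\[
 a=\E\nabla F,\qquad b=(\Id-\bar J)^{-1}a,\qquad R=F-S_b,\qquad DT=\sum_eb_e\nu_e\partial_eT .
\]
Then $|a_e|\le w_e$, and $\|b\|_q\le C\|a\|_q$ for $q=2,3$. By \eqref{eq:ibp},
\begin{equation}\label{eq:dual}
 \E[S_bT]=\E[DT]+O\big(e^{-cn}\|w\|_2\sup|T|\big).
\end{equation}

\begin{proposition}\label{prop:hajek}
Put $\Delta=\|w\|_2^2/n$. Then $|\E R|\le e^{-cn}\|w\|_2$, and
\begin{gather}
 \E\|\nabla F-a\|_2^2+\E\|\nabla R\|_2^2+\E R^2\le C\Delta,\label{eq:H1}\\
 |\E DR|+|\E DF-\Var F|+|\Var F-\sigma(a)^2|\le C\Delta.\label{eq:H2}
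\end{gather}
For $T\in\{F,R\}$ and at every graph,
\begin{equation}\label{eq:H3}
 \|\nabla DT\|_2^2\le C\|b\|_2^2\,\Delta,\qquad|D^2T|\le C\|w\|_3^3 .
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\E R=-\E S_b$ is \eqref{eq:dual} with $T=1$. Both $F$ and $R$ are controlled by $w'=w+C(\Id+K)|b|$, and $\|w'\|_q\le C\|w\|_q$ for $q=2,3$. In particular both are bounded by $Cn\|w\|_2$.

Let $T\in\{F,R\}$. Applying Proposition~\ref{prop:poincare} to each $\partial_eT$ and using \eqref{eq:holder} gives
\[
 \sum_e\Var(\partial_eT)\le C\Delta .
\]
Since $\E\nabla R=0$, this bounds the first two terms of \eqref{eq:H1}. Proposition~\ref{prop:poincare} applied to $R$ bounds the third.

By Lemma~\ref{lem:means}(i) and Cauchy--Schwarz,
\[
 \Big|\sum_eb_e\Cov(\nu_e,\partial_eT)\Big|\le Cn^{-1/2}\|b\|_2\Delta^{1/2}\le C\Delta .
\]
Hence $\E DT=\nu\langle b,\E\nabla T\rangle+O(\Delta)$. For $T=R$ this is $O(\Delta)$. For $T=F$ it is $\nu\langle a,(\Id-A)^{-1}a\rangle+O(\Delta)=\sigma(a)^2+O(\Delta)$. By \eqref{eq:dual},
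\[
 \Var F=\E[S_bF]+\E[S_bR]+\E R^2=\E DF+\E DR+O(\Delta).
\]
This proves \eqref{eq:H2}.

Finally, $\nu_e\partial_eT$ does not depend on $x_e$, and $K(e,f)w'_e\le w'_{ef}$ for $e\ne f$. So \eqref{eq:product} and \eqref{eq:derivs} give $|\partial_fDT|\le C\sum_{e\ne f}|b_e|w'_{ef}$. Both bounds in \eqref{eq:H3} now follow from \eqref{eq:holder}, the first after Cauchy--Schwarz in $e$.
\end{proof}

This proves the variance estimate in Theorem~\ref{thm:main}.

\section{Stein's method in a homogeneous well}\label{sec:stein}

To prove the distance bound in Theorem~\ref{thm:main}, normalize so that $\E F=0$ and $\Var F=1$. Put $\tau=\|w\|_3^3$. Both distances are at most $2$, so we may assume that $\tau$ is less than a small constant.

Proposition~\ref{prop:poincare} and H\"older's inequality give $c\le\|w\|_2^2\le n^{2/3}\tau^{2/3}$. Therefore
\[
 \tau\ge c/n,\qquad\Delta\le n^{-1/3}\tau^{2/3}\le C\tau .
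\]
By \eqref{eq:H2}, we have $c\le\|a\|_2\le C$ and $\|b\|_2\le C$. All functions to which we apply \eqref{eq:ibp} are polynomially bounded, so its error terms are $O(\tau)$. Propositions~\ref{prop:poincare} and~\ref{prop:hajek} show that
\begin{equation}\label{eq:small}
 |\E T|+\E T^2+\E\|\nabla T\|_2^2\le C\tau\qquad\text{for }T\in\{R,\ DR,\ DF-1\}.
\end{equation}

\subsection{Anti-concentration}

The next argument adapts the concentration inequality approach of Chen and Shao; see \cite[Chapter 3]{CGS}.

\begin{lemma}\label{lem:anti}
For all $t>0$, we have $\Theta(t):=\sup_z\P[|F-z|\le t]\le C(t+\tau)$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $t\ge M\tau$ for a large constant $M$. Let $a'_e=a_e\mathbf 1_{\{w_e\le t\}}$. Then $\|a-a'\|_2^2\le\tau/t\le1/M$, so $\|a'\|_2\ge c$.

Let $\psi(y)$ be $y-z$ truncated to $[-2t,2t]$. Then $\partial_e\psi(F)=\theta_e\partial_eF$ with $\theta_e\in[0,1]$. When $w_e\le t$, we may take $\theta_e=1$ on $\{|F-z|\le t\}$ and $\theta_e=0$ on $\{|F-z|>3t\}$. Proposition~\ref{prop:poincare} and \eqref{eq:ibp} give $\E S_{a'}^2\le C$, so $|\E[S_{a'}\psi(F)]|\le Ct$. Integrating by parts and using $\nu_e\ge c$,
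\[
 Ct\ge\E\sum_ea'_e\nu_e\theta_e\partial_eF
 \ge c\,\P[|F-z|\le t]-C\,\E\big[\|\nabla F-a\|_2\mathbf 1_{\{|F-z|\le3t\}}\big].
\]
By \eqref{eq:H1} and $\Theta(3t)\le3\Theta(t)$, we get $\Theta(t)\le Ct+C\sqrt{\tau\Theta(t)}$. This implies the claim.
\end{proof}

\subsection{Iterating the Stein equation}

We treat the two distances together. Let $[\psi]$ denote the Lipschitz constant of $\psi$ in the Wasserstein case, and its total variation in the Kolmogorov case. The bounded solution $\Psi$ of
\[
 y\Psi(y)-\Psi'(y)=\psi(y)-\E\psi(Z),
\]
with $\Psi'$ defined everywhere by this equation, satisfies
\begin{equation}\label{eq:steinbounds}
 \sup|\Psi|+\sup|\Psi'|+[\Psi]+[\Psi']\le C[\psi].
\end{equation}
For Lipschitz $\psi$ this is \cite[Lemma 2.4]{CGS}. For the indicator of a half-line, $\Psi$ is bounded and unimodal up to sign, and $y\Psi(y)$ is bounded and monotone \cite[Lemmas 2.2 and 2.3]{CGS}. This gives \eqref{eq:steinbounds} for such indicators. The general case follows because a function of bounded variation is a constant plus a signed mixture of them, with total mass at most $[\psi]$. The point of \eqref{eq:steinbounds} is that $\Psi$ and $\Psi'$ can themselves serve as test functions.

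\begin{lemma}\label{lem:stein}
If $[\psi]\le C$ and $T\in\{1,R,DR,DF-1\}$, then
\[
 \E\big[T(\psi(F)-\E\psi(Z))\big]=\E[\Psi(F)\,DT]+\E[TR\,\Psi(F)]+\E[T(DF-1)\Psi'(F)]+O(\tau).
\]
\end{lemma}

\begin{proof}
Let $o_e=\sup_{|y-F|\le w_e}|\Psi'(y)-\Psi'(F)|$. Then $o_e\le C$ and $\E o_e\le C(w_e+\tau)$. This is immediate in the Lipschitz case. In the other case, write $\Psi'$ as a mixture of indicators and use Lemma~\ref{lem:anti}.

Since $\partial_e\Psi(F)=\partial_eF\,(\Psi'(F)+O(o_e))$, we have $|D\Psi(F)-\Psi'(F)DF|\le C\cE$, where
\[
 \cE=\sum_e|a_eb_e|\,o_e+\|\nabla F-a\|_2\Big(\sum_eb_e^2o_e^2\Big)^{1/2}.
\]
Both sums are bounded by a constant. By H\"older's inequality and $\|a\|_2,\|b\|_2\le C$, both have expectation $O(\tau)$. With \eqref{eq:H1}, this gives $\E\cE+\E\cE^2\le C\tau$.

Next, $|\Psi(F(x^{\oplus e}))-\Psi(F(x))|\le Cw_e$, and $\sum_eb_e^2w_e^2\le C\tau$. So the product rule \eqref{eq:product} gives
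\[
 D\big(T\Psi(F)\big)=\Psi(F)\,DT+T\Psi'(F)\,DF+O\big(|T|\cE+\sqrt\tau\,\|\nabla T\|_2\big).
\]
The error has expectation $O(\tau)$. For $T=1$ this is the bound on $\E\cE$, and otherwise it follows from \eqref{eq:small} and Cauchy--Schwarz.

Finally, the left side of the lemma equals $\E[T(F\Psi(F)-\Psi'(F))]$. Substitute $F=S_b+R$ for the factor $F$, and apply \eqref{eq:dual} to $T\Psi(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ satisfy $\sup|\psi|+[\psi]\le C$, and take $T\in\{R,DR,DF-1\}$. By \eqref{eq:small}, the term $\E T\cdot\E\psi(Z)$ and the last two expectations in Lemma~\ref{lem:stein} are $O(\tau)$. Thus
\begin{equation}\label{eq:iterate}
 \E[T\psi(F)]=\E[\Psi(F)\,DT]+O(\tau).
\end{equation}
For $T=DR$ and $T=DF-1$, we have $DT=O(\tau)$ pointwise by \eqref{eq:H3}. Hence, for all such $\psi$,
\[
 \E[DR\cdot\psi(F)]=O(\tau),\qquad\E[(DF-1)\psi(F)]=O(\tau).
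\]
Now use \eqref{eq:iterate} with $T=R$, and apply the first of these bounds to the test function $\Psi$. We get $\E[R\psi(F)]=O(\tau)$ as well.

For an arbitrary $\psi$ with $[\psi]\le1$, Lemma~\ref{lem:stein} with $T=1$ reads
\[
 \E\psi(F)-\E\psi(Z)=\E[R\,\Psi(F)]+\E[(DF-1)\Psi'(F)]+O(\tau).
\]
By \eqref{eq:steinbounds}, the preceding bounds apply to $\Psi$ and $\Psi'$. The right side is therefore $O(\tau)$.
\end{proof}

\subsection{Weighted and local subgraph counts}\label{sec:cors}

Changing the normalizing constant by a factor $1+O(\eps)$ changes either distance from $Z$ by $O(\eps)$. We also use the inequality $\cL(u)\ge N^{-1/2}\ge1/n$.

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The function $\langle u,x\rangle$ is controlled by $|u|$ and has gradient $u$. Since $\sigma(u)\asymp\|u\|_2$, its variance is $\sigma(u)^2(1+O(1/n))$. Theorem~\ref{thm:main} gives the first bound.

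Counting maps shows that $n^{2-\sv}\sN_G^u$ satisfies \eqref{eq:local} up to a constant. So $\sN_G^u$ is controlled by $Cn^{\sv-2}(\Id+K)|u|$. To compute $\E\partial_f\sN_G^u$, use Lemma~\ref{lem:means}(ii) and distinguish which edge of $G$ is mapped to $f$. In units of $n^{\sv-2}p^{\se-1}$, and up to an error $O(\|u\|_2/n)$ in $\ell^2$, the contributions to the gradient are:
\begin{itemize}
\item $2u$ from the marked edge;
\item $(2\Pi_0+\Pi_1)u$ from each of the $\sd_\rho+\sd_{\rho'}-2$ edges adjacent to it;
\item $2\Pi_0u$ from each remaining edge.
\end{itemize}
These sum to $u_G$, and $\|u_G\|_2\asymp n^{\sv-2}\|u\|_2$. The variance is therefore $\sigma(u_G)^2(1+O(1/n))$, and the second bound follows.

If $u$ is the indicator of $k$ pairs, then $\cL(u)=k^{-1/2}$. The normalized variable lies on a lattice with spacing of order $k^{-1/2}$. A gap of this lattice near the origin has Gaussian measure at least $ck^{-1/2}$, which bounds $\dK$ from below. Testing against the distance to the lattice does the same for $\dW$.
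\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $u$ be the indicator of the pairs containing $v$. Then $\Pi_2u=0$ and $\|\Pi_0u\|_2^2\le2$, so $\sigma(u)^2=\varsigma_n^2(1+O(1/n))$.

Let $F$ be $\sN_G^{\rho\to v}$ or $\sN_G^v$. Every map counted by $F$ covers $v$, so
\[
 |\partial_eF|\le Cn^{\sv-|e\cup\{v\}|},\qquad|\partial_e\partial_fF|\le Cn^{\sv-|e\cup f\cup\{v\}|}.
\]
Hence $w_e=Cn^{\sv-2}(u_e+1/n)$ controls $F$, with $\|w\|_3^3\le Cn^{3\sv-5}$ and $\|w\|_2^2\le Cn^{2\sv-3}$. By Lemma~\ref{lem:means}(ii),
\[
 \E\partial_eF=k\,p^{\se-1}n^{\sv-2}u_e+O(n^{\sv-3}),
\]
where $k=\sd_\rho$ or $k=2\se$, respectively. So $\Var F=(kp^{\se-1}n^{\sv-2}\varsigma_n)^2(1+O(n^{-1/2}))$, and Theorem~\ref{thm:main} gives the rate $n^{-1/2}$. The degree is $\sN_{G_0}^{\rho\to v}$. Its lower bound follows from the lattice argument above.
\end{proof}

\subsection{Phase coexistence and criticality}

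\begin{proof}[Proof of Theorem~\ref{thm:all}]
Choose $\eta$ so that the closed cut balls of radius $\eta$ about the $W_p$, $p\in M_\beta$, are disjoint. The ERGM is within total variation distance $e^{-cn^2}$ of a mixture of the measures $\mu_p^\eta$. The Kolmogorov distance is convex under mixing, so we may assume $X\sim\mu=\mu_p^\eta$. Then \eqref{eq:ldp} holds, and Lemma~\ref{lem:cavity} applies by Proposition~\ref{prop:wells}(c).

\emph{Reduction to stable models.} Let $Q=\st(G_0,X)+Z'/(\sqrt2\,n)$, where $Z'$ is another independent standard Gaussian. The law $\mu_q$ of $X$ given $Q=q$ is proportional to
\[
 \mu(x)\exp\big(2qn^2\,\st(G_0,x)-n^2\,\st(G_0\sqcup G_0,x)\big).
\]
This is an ERGM of the form \eqref{eq:model}, conditioned on the same ball. Up to a constant, its scalar functional is $L_\beta(y)-(y-q)^2$. Its function $\lambda_1$ is unchanged, and its function $\lambda_0$ is $\lambda_0(y)-4y(1-y)$.

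Since $L_\beta''(p)-2<0$, the implicit function theorem gives a stationary point $y(q)$ for $q$ in an interval $\mathcal I$ about $p$. It is continuous in $q$, and $y(p)=p$. On a small enough $\mathcal I$, both new eigenvalues at $y(q)$ are bounded away from $1$ from below. Hence $\delta_0$ can be chosen uniformly in $q$.

Fix $\delta\le\min\{\delta_0,\eta/4\}$. Shrink $\mathcal I$ so that $|y(q)-p|\le\eta/4$ and $\cG_{\delta/2}(p)\subseteq\cG_\delta(y(q))$ for $q\in\mathcal I$. By \eqref{eq:ldp}, $\P[Q\notin\mathcal I]\le e^{-cn^2}$. By Lemma~\ref{lem:cavity} and Markov's inequality, $\mu_Q(\cG_{\delta/2}(p))\ge1-e^{-cn}$ except with probability $e^{-cn}$. Thus, outside an event of probability $O(e^{-cn})$, the measure $\mu_Q$ satisfies Assumption~\ref{ass} at the density $y(Q)$, with uniform constants. By convexity again, it suffices to prove the bounds under such a measure $\mu_q$.

\emph{Comparison in a stable model.} Write $y=y(q)$. Lemma~\ref{lem:means}(ii) and Proposition~\ref{prop:poincare} give
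\begin{equation}\label{eq:phat}
 \E|\hat p-y|\le C/n .
\end{equation}
We have $\langle\Pi_0u,X\rangle=\hat p\sum_eu_e$. By permutation invariance, this variable has the same mean $\bar m$ as $\langle u,X\rangle$. Let $\sigma_0=\sigma(\Pi_0u)$, computed in the new model. Corollary~\ref{cor:global} gives
\[
 \dK\Big(\langle u,X\rangle,\cN\big(\bar m,\sigma_0^2+\sigma_\perp(u,y)^2\big)\Big)\le C\cL(u),\qquad
 \dK\Big(\hat p\sum_eu_e,\cN(\bar m,\sigma_0^2)\Big)\le\frac Cn .
\]
The second bound is trivial if $\Pi_0u=0$. It persists when the independent variable $\sigma_\perp(u,y)Z$ is added to both sides. Conditionally on $X$, replacing $\sigma_\perp(u,y)$ by $\sigma_\perp(u,\hat p)$ costs at most $C|\hat p-y|$ in $\dK$. With \eqref{eq:phat}, this proves the first assertion.

By Lemma~\ref{lem:means}(ii), $\E\sN_G^{\rho\to v}=n^{\sv-1}y^\se+O(n^{\sv-2})$. So Corollary~\ref{cor:local} places this count within $Cn^{-1/2}$ of
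\[
 n^{\sv-1}y^\se+\sd_\rho y^{\se-1}n^{\sv-2}\varsigma_n(y)Z .
\]
Conditionally on $X$, replacing $y$ by $\hat p$ costs at most $C\sqrt n\,|\hat p-y|$. Another use of \eqref{eq:phat} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
(a) For these models, Miao and Zhao \cite[Theorem 2.3]{MZ} provide deterministic $p_n\to p$ and $s_n\asymp n^{-2/3}$ such that $\dW((\hat p-p_n)/s_n,Z)\le Cn^{-1/3}$. In Theorem~\ref{thm:all}, replacing $\varsigma_n(\hat p)$ by $\varsigma_n(p_n)$ costs $C\,\E|\hat p-p_n|=O(n^{-2/3})$. The distribution function of $\varsigma_n(p_n)Z$ has Lipschitz constant $O(n^{-1/2})$. Replacing $\hat p$ by an independent $\cN(p_n,s_n^2)$ variable therefore costs $O(n^{-1/2}\cdot ns_n\cdot n^{-1/3})=O(n^{-1/2})$. The resulting variable is Gaussian.

(b) Here $\sH(q)=q^2-q$, $M_\beta=\{\frac12\}$ and $\varsigma_n(\frac12)^2=(n-1)/2$. Mukherjee and Xu \cite[Theorem 1.4(c)]{MX} proved that $2\sqrt n(\hat p-\frac12)$ converges in law to $\zeta$. Theorem~\ref{thm:all} then gives the stated limit. It is not Gaussian, by Cram\'er's decomposition theorem.
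\end{proof}

\end{document}
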